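\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\bX{\mathbf{X}}
\def\bx{\mathbf{x}}
\def\bJ{\mathbf{J}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the stability of tangent transform algorithms\\ in logit models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tangent transform algorithm computes a Gaussian approximation to the posterior in logistic regression by a fixed point iteration. Ghosh, Bhattacharya and Pati proved that its fixed points are locally asymptotically stable, through a spectral analysis of the Jacobian. We give a short proof that involves no Jacobian and no eigenvalues. One trace, evaluated in two ways, yields an inequality between any two updates, and the mean value theorem turns this inequality into a local contraction. The argument covers every design matrix, and it bounds the local rate at a fixed point $\xi^*$ by $\max_i(1-\xi_i^*/\sinh\xi_i^*)$. It also shows that the fixed point is unique, and it carries over to multinomial logit regression.
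\end{abstract}

\section{Introduction}

Variational inference replaces an intractable posterior by the solution of an optimization problem. For logistic regression, a standard method of this kind is the tangent transform of \citet{jj}. It minorizes each term of the log-likelihood by a quadratic and tunes the points of tangency by an Expectation-Maximization (EM) algorithm. \citet{dr} identified the resulting iteration with coordinate ascent for a mean-field approximation under P\'olya-Gamma augmentation.

Two lines of work bear on the convergence of this algorithm. The first studies the objective function. \citet{sn} showed that, for log-concave super-Gaussian potentials such as the logistic one, the variational problem is convex in the reciprocals of the curvatures of the minorants. \citet{cb} related such local bounds to the Gaussian Kullback--Leibler bound, which they proved concave in the mean and the Cholesky factor of the covariance.

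The second line studies the iterates. \citet{gbp} proved that every fixed point is locally asymptotically stable, assuming only that the design has no zero row. More recently, \citet{roy} used the Kurdyka--\L ojasiewicz property to show, for a wider class of likelihoods, that the iterates converge to some fixed point from any initialization. \citet{ccp} gave a criterion for Wasserstein contraction of coordinate ascent and applied it to this algorithm. Their criterion asks that a smoothness constant be smaller than the constant in a transportation-information inequality.

Our aim is a simpler proof of the stability theorem of \citet{gbp}, which is Theorem 4.1 in the first arXiv version and the main algorithmic result of that paper. Their statistical risk bounds are a separate matter and are not treated here. The original proof computes the Jacobian as a Hadamard product and symmetrizes it. It then uses the Schur product theorem, two comparisons in the positive semi-definite order, an eigenvalue inequality for Hadamard products, and the principle of linearized stability.

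We compare two updates directly. The proof, given in full in \S\ref{ssec:main}, uses only the Cholesky factorization, the Cauchy--Schwarz inequality and the mean value theorem. It needs no objective function, and hence no convexity theorem, ascent property or functional inequality. It removes the assumption on the design and supplies an explicit rate. The bound on the spectral radius, which was the main step of the original proof, becomes a corollary. Remark~\ref{rem:credit} records the origins of the ingredients.

\section{Tangent transformation approach}\label{sec:tt}

Let $y_1,\ldots,y_n$ be independent binary responses with $\Pr(y_i=1\mid\beta)=1/\{1+\exp(-\bx_i^\T\beta)\}$, and let $\bX$ be the $n\times p$ matrix with rows $\bx_i^\T$. The prior is $\beta\sim \mathrm{N}_p(\mu_\beta,\Sigma_\beta)$ with $\Sigma_\beta$ positive definite, and the likelihood is raised to a power $\alpha\in(0,1]$. Put
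\[
w(s)=\frac{\tanh(s/2)}{2s},\qquad w(0)=\frac14 .
\]
This function is smooth, even and positive. The tangent transform replaces the term $\log\cosh(\bx_i^\T\beta/2)$ in the negative log-likelihood by a quadratic in $\bx_i^\T\beta$ with curvature $w(\xi_i)$, where $\xi_i$ is a variational parameter. With
\[
P_0=\Sigma_\beta^{-1}/\alpha,\qquad b=\sum_{i=1}^n\Big(y_i-\frac12\Big)\bx_i+P_0\mu_\beta,
\]
the resulting approximate posterior is $\mathrm{N}_p\big(\mu(\xi),P(\xi)^{-1}/\alpha\big)$, where
\begin{equation}\label{eq:P}
P(\xi)=P_0+\sum_{i=1}^n w(\xi_i)\,\bx_i\bx_i^\T,\qquad \mu(\xi)=P(\xi)^{-1}b .
\end{equation}
The EM sequence is
\begin{equation}\label{eq:EM}
\xi^{t+1}=T(\xi^t),\qquad
T_i(\xi)=\Big[\{\bx_i^\T\mu(\xi)\}^2+\bx_i^\T P(\xi)^{-1}\bx_i/\alpha\Big]^{1/2}\quad(i=1,\ldots,n).
\end{equation}
In the notation of \citet{gbp}, $w=-2A$, $P(\xi)^{-1}=\Sigma_\alpha(\xi)$ and $\mu(\xi)=\mu_\alpha(\xi)$. The signs of the $\xi_i$ play no role because $w$ is even, so we follow that paper in taking $\xi\in[0,\infty)^n$. The map $T$ is continuous, since $P(\xi)$ is continuous and positive definite.

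\section{Stability and convergence of the EM sequence}\label{sec:stab}

\subsection{Preliminaries}

A fixed point $\xi^*=T(\xi^*)$ is \emph{locally asymptotically stable} if, for each $\epsilon>0$, every trajectory started close enough to $\xi^*$ stays within $\epsilon$ of $\xi^*$ and converges to it. The notion does not depend on the norm. It is also the same for $\xi$ and for its elementwise square, since squaring is a homeomorphism of $[0,\infty)^n$.

We need one scalar identity. Differentiating $\log w(s)=\log\tanh(s/2)-\log(2s)$ gives $w'(s)/w(s)=1/\sinh s-1/s$ for $s>0$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(s):=-\frac{s\,w'(s)}{w(s)}=1-\frac{s}{\sinh s}\in(0,1)\quad(s>0),\qquad \kappa(0)=0 .
\end{equation}

\subsection{Asymptotic stability of the fixed points}\label{ssec:main}

Given a fixed point $\xi^*$, define
\[
\|v\|_*^2=\sum_{i=1}^n w(\xi_i^*)\,v_i^2,\qquad \kappa^*=\max_i\kappa(\xi_i^*)<1 .
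\]

\begin{theorem}\label{thm:main}
For any design $\bX$, any $\alpha\in(0,1]$ and any positive definite $\Sigma_\beta$, every fixed point $\xi^*$ of \eqref{eq:EM} is locally asymptotically stable. More precisely, for each $r\in(\kappa^*,1)$ there is $\delta>0$ such that $\|\xi^0-\xi^*\|_*<\delta$ implies
\begin{equation}\label{eq:rate}
\|\xi^t-\xi^*\|_*\le r^t\,\|\xi^0-\xi^*\|_*\qquad\text{for all } t\ge0 .
\end{equation}
\end{theorem}

The proof rests on the following comparison of two updates.

\begin{lemma}\label{lem:two}
For $\xi,\tilde\xi\in[0,\infty)^n$, write $w_i=w(\xi_i)$, $T_i=T_i(\xi)$, $\tilde w_i=w(\tilde\xi_i)$ and $\tilde T_i=T_i(\tilde\xi)$. Then
\begin{equation}\label{eq:two}
\sum_{i=1}^n\big(w_iT_i-\tilde w_i\tilde T_i\big)\big(T_i-\tilde T_i\big)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $P=P(\xi)$ and write $P^{-1}/\alpha=LL^\T$, with $L$ lower triangular and $L_{kk}>0$. Form the $p\times(p+1)$ matrix $M=[\,\mu(\xi),\ L\,]$ and put $u_i=M^\T\bx_i$, so that $\|u_i\|_2=T_i$. Tildes denote the same objects at $\tilde\xi$. We evaluate
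\[
\Delta=\tr\big\{(PM-\tilde P\tilde M)^\T(M-\tilde M)\big\}
\]
in two ways. First, $PM=[\,b,\ (L^{-1})^\T/\alpha\,]$. The column $b$ cancels in $PM-\tilde P\tilde M$, and triangularity gives
\[
\alpha\Delta=\tr\big\{(L^{-1}-\tilde L^{-1})(L-\tilde L)\big\}
=\sum_{k=1}^p\Big(\frac1{L_{kk}}-\frac1{\tilde L_{kk}}\Big)\big(L_{kk}-\tilde L_{kk}\big)\le0 .
\]
Second, $PM=P_0M+\sum_i w_i\bx_iu_i^\T$ by \eqref{eq:P}, so that
\[
\Delta=\tr\big\{(M-\tilde M)^\T P_0(M-\tilde M)\big\}+\sum_{i=1}^n(w_iu_i-\tilde w_i\tilde u_i)^\T(u_i-\tilde u_i).
\]
The trace on the right is non-negative. The $i$th summand equals $w_iT_i^2+\tilde w_i\tilde T_i^2-(w_i+\tilde w_i)u_i^\T\tilde u_i$, which is at least the $i$th summand of \eqref{eq:two} because $u_i^\T\tilde u_i\le T_i\tilde T_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $e=T(\xi)-\xi^*$ and $w_i^*=w(\xi_i^*)$. With $\tilde\xi=\xi^*$ we have $\tilde T_i=\xi_i^*$, and \eqref{eq:two} rearranges to
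\[
\|e\|_*^2\le\sum_{i=1}^n(w_i^*-w_i)\,T_i\,e_i .
\]
By the mean value theorem, $(w_i^*-w_i)T_i=c_i\,w_i^*(\xi_i-\xi_i^*)$, where $c_i=-w'(\theta_i)T_i/w_i^*$ for some $\theta_i$ between $\xi_i$ and $\xi_i^*$. The Cauchy--Schwarz inequality now gives
\[
\|T(\xi)-\xi^*\|_*\le\max_i|c_i|\;\|\xi-\xi^*\|_* .
\]
As $\xi\to\xi^*$, both $\theta_i$ and $T_i$ tend to $\xi_i^*$, so $c_i\to\kappa(\xi_i^*)$ by \eqref{eq:kappa}. Hence $\max_i|c_i|\le r$ on some ball $\|\xi-\xi^*\|_*<\delta$. Thus $T$ maps this ball into itself, and \eqref{eq:rate} follows by induction.
\end{proof}

\begin{remark}\label{rem:credit}
Working with the mean and the Cholesky factor is an idea we take from \citet{cb}. The inequality $\Delta\le0$ expresses the convexity of $-\log\det L$, which also enters their concavity theorem. Subtracting two normal equations and testing against the difference of their solutions is a standard device for monotone operators and reweighted least squares. The plan of bounding the error by a difference of gradients, and then using smoothness, parallels that of \citet{ccp}. Here the weights $w(\xi_i^*)$ in the norm make the comparison of constants automatic. Finally, $\kappa<1$ is equivalent to the inequality $A(s)+sA'(s)<0$ used by \citet{gbp}. We have not found \eqref{eq:two} in the literature.
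\end{remark}

\subsection{Spectral radius and global convergence}

Theorem~\ref{thm:main} is now proved, and the rest of the article records consequences. The first is the spectral bound of \citet{gbp}, with an explicit constant.

\begin{corollary}\label{cor:rho}
If $\bX$ has no zero row, the Jacobian $\bJ$ of $T$ at a fixed point $\xi^*$ has spectral radius $\rho(\bJ)\le\kappa^*<1$. The same holds for the iteration written in the variables $\xi_i^2$.
\end{corollary}

\begin{proof}
Each $T_i$ is positive and hence smooth, and each $\xi_i^*$ is positive. Apply \eqref{eq:rate} with $t=1$ and $\xi^0=\xi^*+hv$, divide by $h>0$, and let $h\downarrow0$ and then $r\downarrow\kappa^*$. This gives $\|\bJ v\|_*\le\kappa^*\|v\|_*$ for all $v\in\R^n$, so $\rho(\bJ)\le\kappa^*$. In the squared variables the Jacobian is the similar matrix $\diag(\xi^*)\,\bJ\,\diag(\xi^*)^{-1}$.
\end{proof}

Lemma~\ref{lem:two} also rules out a second fixed point. If $\xi$ and $\tilde\xi$ are both fixed, then \eqref{eq:two} reads
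\begin{equation}\label{eq:unique}
\sum_{i=1}^n\big\{\tanh(\xi_i/2)-\tanh(\tilde\xi_i/2)\big\}(\xi_i-\tilde\xi_i)\le0,
\end{equation}
which forces $\xi=\tilde\xi$ because $\tanh$ is strictly increasing. Adding the usual ascent property of EM gives the next statement.

\begin{proposition}\label{prop:global}
The map $T$ has exactly one fixed point $\xi^*$, and $\xi^t\to\xi^*$ from every initialization. In particular, $\|\xi^t-\xi^*\|_*=O(r^t)$ for every $r>\kappa^*$.
\end{proposition}

The proof is in Appendix~\ref{app:global}. We do not claim the qualitative part as new. Convergence to some fixed point is in \citet{roy}, and uniqueness is what the convexity theorem of \citet{sn} leads one to expect.

\subsection{A special case of an intercept-only design}

The constant $\kappa^*$ cannot be improved by any fixed factor. Take $p=1$, all $\bx_i=1$ and $\mu_\beta=0$, and let three quarters of the responses equal one, so that $b=n/4$. All the $T_i$ coincide, so the fixed point is $\xi^*=(s,\ldots,s)^\T$, where
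\[
s^2=\frac{b^2}{P^2}+\frac1{\alpha P},\qquad P=P_0+n\,w(s).
\]
Differentiating \eqref{eq:EM} shows that $(1,\ldots,1)^\T$ is an eigenvector of $\bJ$ with eigenvalue
\[
\lambda=\kappa(s)\,\frac{n\,w(s)}{P}\Big(1-\frac1{2\alpha Ps^2}\Big).
\]
Let $n\to\infty$ through multiples of four, with $\alpha$ and $P_0$ fixed. Since $P\le P_0+n/4$, the fixed point equation gives
\[
\frac{sP_0}{n}+\frac12\tanh(s/2)=\frac{sP}{n}\longrightarrow\frac14 .
\]
Hence $s$ stays bounded and $s\to\log3$. It follows that $nw(s)/P\to1$ and $Ps^2\to\infty$. As $\lambda\le\rho(\bJ)\le\kappa^*=\kappa(s)$, we conclude that $\rho(\bJ)/\kappa^*\to1$.

\section{Extension to multinomial logit}

For a response with $K$ levels, \citet[Section 5]{gbp} use independent priors $\beta_j\sim\mathrm{N}_p(\mu_j,\Sigma_j)$ and a vector $\chi_j\in[0,\infty)^n$ of variational parameters for each $j=1,\ldots,K-1$. Their algorithm is $\chi_j^{t+1}=T^{(j)}(\chi_j^t)$. Here $T^{(j)}$ is the map \eqref{eq:EM} with $y_i$ replaced by the indicator of $\{y_i=j\}$, and with $(\mu_\beta,\Sigma_\beta)$ replaced by $(\mu_j,\Sigma_j)$.

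\begin{theorem}
For any design $\bX$, any $\alpha\in(0,1]$ and any positive definite $\Sigma_1,\ldots,\Sigma_{K-1}$, the multinomial iteration has a unique fixed point. This point is locally asymptotically stable and attracts every trajectory.
\end{theorem}

\begin{proof}
The $K-1$ blocks evolve separately. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:global} to each of them.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:global}}\label{app:global}

We use the classical ascent argument for EM \citep{dlr,wu}, written out for completeness. Define
\[
g(s,z)=\log\cosh(s/2)+\tfrac12\,w(s)(z^2-s^2).
\]
Then $\partial g/\partial s=w'(s)(z^2-s^2)/2$, and $w'<0$ on $(0,\infty)$ by \eqref{eq:kappa}. So $g(\cdot,z)$ has its unique minimum over $[0,\infty)$ at $s=|z|$. Let
\[
Z(\xi)=\int_{\R^p}\exp\Big[\alpha\Big\{b^\T\beta-\tfrac12\beta^\T P_0\beta-\sum_{i=1}^n g(\xi_i,\bx_i^\T\beta)\Big\}\Big]\,d\beta .
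\]
This Gaussian integral is positive and continuous in $\xi$. The normalized integrand is the density of $\mathrm{N}_p\big(\mu(\xi),P(\xi)^{-1}/\alpha\big)$, under which $(\bx_i^\T\beta)^2$ has mean $T_i^2$, where $T_i=T_i(\xi)$. Since $g$ is affine in $z^2$, Jensen's inequality gives
\[
\log Z(T(\xi))-\log Z(\xi)\ge\alpha\sum_{i=1}^n\big\{g(\xi_i,T_i)-g(T_i,T_i)\big\},
\]
and the right side is positive unless $T(\xi)=\xi$.

The range of $T$ is bounded. Indeed, $P(\xi)-P_0$ is positive semi-definite, so the Cauchy--Schwarz inequality gives
\[
T_i(\xi)^2\le \bx_i^\T P_0^{-1}\bx_i\,\big(b^\T P_0^{-1}b+1/\alpha\big).
\]
Along any trajectory, $Z(\xi^t)$ therefore increases to a finite limit. By continuity, every limit point $\bar\xi$ of the trajectory satisfies $Z(T(\bar\xi))=Z(\bar\xi)$, and so is a fixed point. Thus a fixed point $\xi^*$ exists, and it is unique by \eqref{eq:unique}. The bounded sequence $\xi^t$ has $\xi^*$ as its only limit point and hence converges to it. The rate follows from Theorem~\ref{thm:main} once the sequence has entered the ball of radius $\delta$. \qed

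\end{document}
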